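\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\eR}{\hat{R}}
\newcommand{\Codd}{\mathcal{C}_{\mathrm{odd}}}

\title{On the size-Ramsey number of a star versus a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size-Ramsey number $\eR(K_{1,n},K_3)$ is the least number of edges in a graph that is not the union of a triangle-free graph and a graph of maximum degree less than $n$. Erd\H{o}s conjectured that it equals $\binom{2n+1}{2}-\binom{n}{2}$. In 2001 Pikhurko disproved this by showing that, for large $n$, it lies between $n^2+0.577n^{3/2}$ and $n^2+\sqrt2\,n^{3/2}+n$.

We determine the second-order term: $\eR(K_{1,n},K_3)=n^2+(\sqrt2+o(1))n^{3/2}$. The same formula holds when the triangle is replaced by the family of all odd cycles. We also find the second-order term for a star versus a fixed book, friendship graph, or disjoint union of such graphs.
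\end{abstract}

\section{Introduction}

For graphs $G$, $F$ and $H$, write $H\to(G,F)$ if each red-blue coloring of the edges of $H$ has a red copy of $G$ or a blue copy of $F$. The \emph{size-Ramsey number} of the pair is
\[
\eR(G,F)=\min\{|E(H)| : H\to(G,F)\}.
\]
We also allow $F$ to be a family of graphs, in which case a blue copy of any member counts. These numbers were introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}.

One of the oldest problems about them concerns the star $K_{1,n}$. Let $\Codd$ be the family of all odd cycles. Then $H\to(K_{1,n},\Codd)$ means that $H$ is not the union of a bipartite graph and a graph of maximum degree less than $n$. Joining a clique of order $n+1$ to an independent set of order $n$ shows that
\begin{equation}\label{eq:erdos}
\eR(K_{1,n},\Codd)\le \eR(K_{1,n},K_3)\le\binom{2n+1}{2}-\binom n2=\frac32n^2+\frac32n.
\end{equation}
Erd\H{o}s~\cite{Erd81} (see also~\cite{Bloom}) conjectured that equality holds throughout \eqref{eq:erdos} for $n\ge3$. Pikhurko~\cite{Pik01} refuted this and proved that for large $n$
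\begin{equation}\label{eq:pikhurko}
n^2+0.577n^{3/2}<\eR(K_{1,n},\Codd)\le\eR(K_{1,n},K_3)<n^2+\sqrt2\,n^{3/2}+n.
\end{equation}
He also showed that $\eR(K_{1,n},F)=(1+o(1))n^2$ for every fixed 3-chromatic graph $F$. For stars versus graphs of larger chromatic number see, \emph{e.g.}, \cite{FauShe,MOS,Pik03}.

As far as we know, neither coefficient of $n^{3/2}$ in \eqref{eq:pikhurko} has been improved since. Here we close the gap by showing that $\sqrt2$ is the correct one. All graphs are finite and simple, $\Delta(H)$ denotes the maximum degree of $H$, and logarithms are natural.

\section{Results and open problems}

We begin with triangles and then turn to other 3-chromatic graphs and to longer odd cycles.

\subsection{Triangles}

Our main result is the following.

\begin{thm}\label{thm:main}
Both $\eR(K_{1,n},K_3)$ and $\eR(K_{1,n},\Codd)$ are equal to
\[
n^2+\sqrt2\,n^{3/2}+O\bigl(n^{5/4}\sqrt{\log n}\bigr).
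\]
\end{thm}

The lower bound follows from a trade-off between the size of the host graph and its maximum degree.

\begin{thm}\label{thm:degree}
Let $n>10$ and let $H\to(K_{1,n},\Codd)$. Define $\mu$ by $\Delta(H)=(\mu+1)n$. Then $\mu\ge1$ and
\begin{equation}\label{eq:degree}
|E(H)|\ge n^2+\mu n+\frac{n^2}{2\mu}-15n\sqrt{\frac{n\log n}{\mu}}-15n\log n.
\end{equation}
\end{thm}

\noindent
For every integer $1\le\mu\le n$, Pikhurko's construction has at most $n^2+\mu n+n^2/(2\mu)+n$ edges (see Section~\ref{sec:triangles}). Thus, \eqref{eq:degree} is sharp up to its error terms. In particular, the value conjectured by Erd\H{o}s is asymptotically correct for hosts of maximum degree $(2+o(1))n$.

Theorem~\ref{thm:main} does not give the exact value, and the following remains open.

\begin{ques}
Is one of the graphs $H_{n,m}$ of Section~\ref{sec:triangles} a smallest graph with $H\to(K_{1,n},K_3)$, for every large $n$?
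\end{ques}

\subsection{Other 3-chromatic graphs}

For a 3-chromatic graph $F$, let $s(F)$ be the least size of a color class in a proper 3-coloring of its vertices. Call a graph a \emph{cone} if it is obtained from a star forest with at least one edge by adding a vertex, the \emph{apex}, adjacent to all other vertices. The triangle is a cone. So are books (triangles sharing an edge) and friendship graphs (triangles sharing a vertex). If $F$ is a vertex-disjoint union of $s$ cones, then $s(F)=s$.

\begin{thm}\label{thm:cones}
Let $F$ be a fixed 3-chromatic graph. Then
\[
\eR(K_{1,n},F)\ge n^2+\sqrt{2s(F)}\,n^{3/2}-O\bigl(n^{5/4}\sqrt{\log n}\bigr).
\]
If $F$ is a vertex-disjoint union of cones, then also
\[
\eR(K_{1,n},F)\le n^2+\sqrt{2s(F)}\,n^{3/2}+O(n).
\]
\end{thm}

\subsection{Odd cycles}

Longer odd cycles are not cones. Nevertheless, their coefficient of $n^{3/2}$ is bounded independently of the length.

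\begin{prop}\label{prop:cycles}
Fix $k\ge2$. Then
\[
\eR(K_{1,n},C_{2k+1})\le n^2+2n^{3/2}+O(n).
\]
\end{prop}

\noindent
By Theorem~\ref{thm:main}, the coefficient $2$ cannot be replaced by one smaller than $\sqrt2$. We have not determined its best value.

\begin{ques}
Is $\eR(K_{1,n},C_{2k+1})=n^2+(2+o(1))n^{3/2}$ for every fixed $k\ge2$?
\end{ques}

The proofs for triangles are in Section~\ref{sec:triangles}, those for other 3-chromatic graphs in Section~\ref{sec:cones}, and that for odd cycles in Section~\ref{sec:cycles}.

\section{Triangles}\label{sec:triangles}

Call a partition $V(H)=L\cup R$ \emph{good} if every vertex has fewer than $n$ neighbors in its own part. Given a good partition, we may color the edges inside the parts red and the others blue. Conversely, if a coloring has no red $K_{1,n}$ and no blue odd cycle, then a bipartition of its blue graph is good. Hence,
\begin{equation}\label{eq:good}
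H\to(K_{1,n},\Codd)\quad\text{if and only if}\quad H\text{ has no good partition.}
\end{equation}

To bound $|E(H)|$ we delete vertices of largest degree one at a time. A greedy procedure of this kind also underlies the lower bound in~\cite{Pik01}. At every stage we try to enlarge the deleted set at random to one side of a good partition, and we add up the inequalities that result from the failure of all these attempts.

We use the following form of Chernoff's bound (see \cite[Theorem~2.1]{JLR}). If $X$ is binomial with $\mathbb{E}X\le z$ and $a>0$, then each of $\Pr(X\ge\mathbb{E}X+a)$ and $\Pr(X\le\mathbb{E}X-a)$ is at most $\exp\bigl(-a^2/(2(z+a/3))\bigr)$. Set
\[
h(z)=3\sqrt{z\log n}+3\log n.
\]
Both $z$ and $h(z)/3$ are at most $h(z)^2/(9\log n)$. Therefore, if $\mathbb{E}X\le z$, then
\begin{equation}\label{eq:chernoff}
\Pr\bigl(X\ge\mathbb{E}X+h(z)\bigr)\le n^{-2}
\quad\text{and}\quad
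\Pr\bigl(X\le\mathbb{E}X-h(z)\bigr)\le n^{-2}.
\end{equation}

We start with an auxiliary statement describing a single attempt.

\begin{prop}\label{prop:random}
Let $n>10$ and $\mu\ge1$. Suppose that $H$ has no good partition, that $\Delta(H)=(\mu+1)n$, and that at most $5n$ vertices of $H$ have degree at least $n$. Let $0<t\le n/\mu$, and let $S\subseteq V(H)$ be such that every vertex of $H-S$ has degree less than $n+t-2h(t)$ in $H-S$. Then
\[
|S|\ge n-\mu t-2h(n).
\]
\end{prop}

\begin{proof}
Suppose that $|S|<n-\mu t-2h(n)$. Write $\Delta=\Delta(H)$ and $p=t/(n+t)$. Since $t\le n/\mu\le n$, we have
\begin{equation}\label{eq:p}
p\le\frac12,\qquad p\Delta\le n,\qquad (1-p)(n-\mu t)+p\Delta=n.
\end{equation}
Form a set $U$ by including each vertex of $V(H)\setminus S$ independently with probability $p$. For $v\in V(H)$, let $d(v)$ be the number of neighbors of $v$ outside $S$, and let $X_v$ be the number of its neighbors in $U$. Then $X_v$ is binomial with mean $pd(v)$. This mean is at most $n$ for every $v$, and at most $p(n+t)=t$ for $v\notin S$.

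By \eqref{eq:chernoff} and the union bound, with probability at least $1-10/n>0$ every vertex $v$ of degree at least $n$ in $H$ satisfies
\begin{align}
X_v&<pd(v)+h(n),\label{eq:upper}\\
X_v&>pd(v)-h(t)\quad\text{if }v\notin S.\label{eq:lower}
\end{align}
Fix such a set $U$, and let $L=S\cup U$ and $R=V(H)\setminus L$. We show that this partition is good. Only vertices $v$ of degree at least $n$ need to be checked.

If $v\in R$, then by \eqref{eq:lower} its number of neighbors in $R$ is
\[
d(v)-X_v<(1-p)d(v)+h(t)<(1-p)(n+t)-2(1-p)h(t)+h(t)\le n.
\]
Now let $v\in L$, and let $a\le|S|$ be its number of neighbors in $S$. Then $d(v)\le\Delta-a$. By \eqref{eq:upper} and \eqref{eq:p}, the number of neighbors of $v$ in $L$ is
\begin{align*}
a+X_v&<(1-p)|S|+p\Delta+h(n)\\
&<(1-p)(n-\mu t)+p\Delta-2(1-p)h(n)+h(n)\le n.
\end{align*}
Thus, the partition is good, a contradiction.
\end{proof}

\noindent
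{\bf Proof of Theorem~\ref{thm:degree}.}
By \eqref{eq:good}, $H$ has no good partition. In a maximum cut, each vertex has at most half of its neighbors in its own part. Consequently, $\Delta=\Delta(H)\ge2n$, that is, $\mu\ge1$.

The right-hand side of \eqref{eq:degree} is less than $\Delta+2n^2$, so we may assume that $|E(H)|\le\Delta+2n^2$. Deleting a vertex of degree $\Delta$ then leaves at most $2n^2$ edges. Hence, the number of vertices of degree at least $n$ in $H$ is at most $1+4n^2/(n-1)\le5n$, as required in Proposition~\ref{prop:random}.

Order the vertices as $v_1,v_2,\dots$ so that $v_i$ has maximum degree in $H-\{v_1,\dots,v_{i-1}\}$, and denote this degree by $d_i$. Then $\Delta=d_1\ge d_2\ge\cdots$ and $\sum_i d_i=|E(H)|$. For an integer $j\ge0$ define
\[
S_j=\{v_i:d_i>j\}.
\]
This is an initial segment of the order, and all degrees in $H-S_j$ are at most~$j$. Since $v_i$ belongs to exactly $d_i$ of these sets,
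\begin{equation}\label{eq:layers}
|E(H)|=\sum_{j=0}^{\Delta-1}|S_j|.
\end{equation}
Set $y=n/\mu$ and $q=y-5h(y)$, and note that $q<n$. We estimate the terms of \eqref{eq:layers} in three disjoint ranges.

\begin{enumerate}[(i)]
\item Let $0\le j\le n-1$. Then $|S_j|\ge n+1$, since otherwise $S_j$ and its complement would form a good partition.

\item Let $j=n+i$, where $i$ is an integer with $0\le i\le q$. Put $t=i+3h(y)$. Then $0<t\le y$, so $h(t)\le h(y)$ and $j<n+t-2h(t)$. Moreover, $\mu\ge1$ implies $h(n)\le\mu h(y)$. Proposition~\ref{prop:random} now yields
\[
|S_{n+i}|\ge n-\mu t-2h(n)\ge n-\mu i-5\mu h(y)=\mu(q-i).
\]

\item Let $2n\le j\le\Delta-1$. Then $v_1\in S_j$, so $|S_j|\ge1$.
\end{enumerate}

\noindent
The first and third ranges together contribute at least
\[
n(n+1)+\Delta-2n=n^2+\mu n.
\]
The second range contributes at least
\[
\mu\sum_{0\le i\le q}(q-i)\ge\frac{\mu}{2}\max\{q,0\}^2
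\ge\frac{\mu}{2}\bigl(y^2-10yh(y)\bigr)=\frac{n^2}{2\mu}-5nh(y).
\]
(If $q<0$, then the sum is empty and the last expression is negative.) Adding the two bounds gives \eqref{eq:degree}.
\qed

\bigskip

Next we recall Pikhurko's construction~\cite{Pik01}. Let $1\le m\le n$, and write $n=k_1+\dots+k_m$ with each $k_i$ equal to $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$. Let $G_{n,m}$ be the graph with $m$ components, the $i$th of which is a clique of order $k_i$ joined completely to an independent set of order $n$. Since $k_i-1<n/m$,
\begin{equation}\label{eq:Gnm}
|V(G_{n,m})|=(m+1)n,\qquad
|E(G_{n,m})|=n^2+\sum_{i=1}^m\binom{k_i}{2}\le n^2+\frac{n^2}{2m}.
\end{equation}
This graph has the following property:
\begin{equation}\label{eq:robust}
\Delta(G_{n,m}-Q)\ge n\quad\text{for every vertex set }Q\text{ with }|Q|<n.
\end{equation}
Indeed, for some $i$ the set $Q$ contains at most $k_i-1$ vertices of the $i$th component. A vertex of its clique survives and keeps at least $(n+k_i-1)-(k_i-1)=n$ neighbors.

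Let $H_{n,m}$ be obtained from $G_{n,m}$ by adding a vertex $x$ adjacent to all other vertices. Consider a coloring of $H_{n,m}$ with no red $K_{1,n}$, and let $Q$ be the set of red neighbors of $x$. By \eqref{eq:robust}, the graph $G_{n,m}-Q$ has a blue edge, which forms a blue triangle with $x$. Thus, $H_{n,m}\to(K_{1,n},K_3)$. Furthermore,
\begin{equation}\label{eq:Hnm}
\Delta(H_{n,m})=(m+1)n,\qquad
|E(H_{n,m})|\le n^2+mn+\frac{n^2}{2m}+n.
\end{equation}

\bigskip

\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
Taking $m=\lceil\sqrt{n/2}\,\rceil$ in \eqref{eq:Hnm} gives
\[
\eR(K_{1,n},\Codd)\le\eR(K_{1,n},K_3)\le n^2+\sqrt2\,n^{3/2}+2n.
\]

For the lower bound, we first claim that for every fixed $s\ge1$, all sufficiently large $n$, and all $y>0$,
\begin{equation}\label{eq:optimize}
\frac{sn^2}{y}+\frac{ny}{2}-5nh(y)\ge\sqrt{2s}\,n^{3/2}-46s^{1/4}n^{5/4}\sqrt{\log n}.
\end{equation}
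By the AM--GM inequality, the first two terms on the left sum to at least $\sqrt{2s}\,n^{3/2}$. If $y\le9\sqrt{sn}$, then
\[
5nh(y)\le45s^{1/4}n^{5/4}\sqrt{\log n}+15n\log n,
\]
and \eqref{eq:optimize} follows. If $y>9\sqrt{sn}$, then $5h(y)\le y/4$ for large $n$. In this case the left-hand side of \eqref{eq:optimize} is at least $ny/4>\sqrt{2s}\,n^{3/2}$.

Now let $H\to(K_{1,n},\Codd)$. With $y=n/\mu$, Theorem~\ref{thm:degree} reads
\[
|E(H)|\ge n^2+\frac{n^2}{y}+\frac{ny}{2}-5nh(y).
\]
Inequality \eqref{eq:optimize} with $s=1$ completes the proof.
\qed

\section{Other 3-chromatic graphs}\label{sec:cones}

\noindent
{\bf Proof of Theorem~\ref{thm:cones}.}
Let $s=s(F)$, let $n$ be large, and let $H\to(K_{1,n},F)$. Coloring all edges blue shows that $H$ contains $F$, so it has more than $s$ vertices. Delete $s-1$ vertices from $H$, each time choosing one of maximum degree in the current graph. Let $X$ be the deleted set and let $H'=H-X$.

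Suppose that $H'$ has a good partition $L\cup R$. Color the edges of $H$ inside $L$, $R$ and $X$ red, and all other edges blue. There is no red $K_{1,n}$. There is no blue $F$ either, since it would inherit a proper 3-coloring with a class of size at most $s-1$. This contradiction and \eqref{eq:good} show that $H'\to(K_{1,n},\Codd)$.

Write $\Delta(H')=(\mu+1)n$ and $y=n/\mu$. Each of the $s-1$ deletions removed at least $\Delta(H')\ge\mu n$ edges. Theorem~\ref{thm:degree}, applied to $H'$, gives
\[
|E(H)|\ge|E(H')|+(s-1)\mu n\ge n^2+\frac{sn^2}{y}+\frac{ny}{2}-5nh(y).
\]
The lower bound now follows from \eqref{eq:optimize}.

For the upper bound, let $F$ be a vertex-disjoint union of $s$ cones. Set $f=|V(F)|$ and $m=\lceil\sqrt{n/(2s)}\,\rceil$. Form $H$ from $G=G_{n+f,m}$ by adding vertices $x_1,\dots,x_s$, each adjacent to all of $V(G)$. By \eqref{eq:Gnm},
\[
|E(H)|\le(n+f)^2+\frac{(n+f)^2}{2m}+s(m+1)(n+f)=n^2+\sqrt{2s}\,n^{3/2}+O(n).
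\]

Consider a coloring of $H$ with no red $K_{1,n}$. Map the apex of the $i$th cone to $x_i$. The rest of $F$ is a star forest, and we embed its stars one by one. To embed a star of the $i$th cone, let $Q\subseteq V(G)$ consist of the red neighbors of $x_i$ and the vertices of $G$ already used. Then $|Q|<n+f$. By \eqref{eq:robust}, some vertex of $G-Q$ has degree at least $n+f$ there, and hence more than $f$ blue neighbors there. Thus, $G-Q$ contains a blue copy of the required star, and all its vertices are joined to $x_i$ in blue. When all stars have been embedded we have a blue copy of $F$.
\qed

\section{Odd cycles}\label{sec:cycles}

\noindent
{\bf Proof of Proposition~\ref{prop:cycles}.}
We use a bipartite variant of $G_{n,m}$. Let $m=\lceil\sqrt n/2\rceil$, and choose $k_1,\dots,k_m$ as in Section~\ref{sec:triangles}. For $1\le i\le m$ take sets $A_i=\{a_{i,1},\dots,a_{i,k_i}\}$ and $B_i$, where $|B_i|=n+k_i-1$ and all these sets are disjoint. Join $a_{i,j}$ to $n+j-1$ vertices of $B_i$. The resulting bipartite graph has parts $A=\bigcup_iA_i$ and $B=\bigcup_iB_i$ with $|A|=n$ and $|B|\le(m+1)n$. It has as many edges as $G_{n,m}$, and it has the following property.
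\begin{quote}
$(\ast)$ If $T\subseteq A$, $U\subseteq B$ and $|U|<|T|$, then some vertex of $T$ has at least $n$ neighbors in $B\setminus U$.
\end{quote}
To see this, choose $i$ with $|U\cap B_i|<|T\cap A_i|$, and take the largest $j$ with $a_{i,j}\in T$. Then $|U\cap B_i|\le j-1$, so $a_{i,j}$ is such a vertex.

Add new vertices $x_1,\dots,x_k$ and a set $W$ of $2n+k$ further vertices. Join every $x_i$ to all of $W$, and join $x_1$ and $x_k$ to all of $A\cup B$. The resulting graph $H$ satisfies
\[
|E(H)|\le n^2+\frac{n^2}{2m}+2(m+2)n+k(2n+k)\le n^2+2n^{3/2}+O(n).
\]

Consider a coloring of $H$ with no red $K_{1,n}$. For $i\in\{1,k\}$, let $T_i$ be the set of blue neighbors of $x_i$ in $A$, and let $U_i$ be the set of its red neighbors in $B$. Counting red edges at $x_i$ gives $(n-|T_i|)+|U_i|\le n-1$, so $|U_i|<|T_i|$. By symmetry we may assume that $|T_k|\le|T_1|$, and then $|U_k|<|T_1|$. By $(\ast)$, some $a\in T_1$ has at least $n$ neighbors in $B\setminus U_k$. One of them, say $b$, is joined to $a$ in blue. Hence, $x_1abx_k$ is a blue path with three edges.

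For each $1\le i<k$, the vertices $x_i$ and $x_{i+1}$ have at least $|W|-2(n-1)>k$ common blue neighbors in $W$. Choose distinct such neighbors $w_1,\dots,w_{k-1}$. The blue path $x_1w_1x_2\cdots w_{k-1}x_k$ has $2k-2$ edges, and together with $x_1abx_k$ it forms a blue $C_{2k+1}$.
\qed

\end{document}
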